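# Effective intrinsic ergodicity in Ornstein's metric under summable variations, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a potential with summable variations and finite pressure on a transitive countable Markov shift. We prove that φ is strongly positively recurrent if and only if Ornstein's $\bar d$-distance to a fixed invariant measure is bounded by a constant times the square root of the pressure defect. We do not assume Hölder continuity, boundedness, finite entropy or big images. We find the sharp asymptotic constant for every bounded observable with summable variations. For Hölder data we prove a global inequality with the sharp leading term and a remainder of optimal order.

## 1. Introduction

### Setting

Let $T:\Sigma\to\Sigma$ be a topologically transitive one-sided Markov shift on a finite or countable alphabet $\mathcal A$. Write $S_nf=\sum_{i<n}f\circ T^i$, $\mu(f)=\int f\,d\mu$, and
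$$\operatorname{var}_nf=\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }0\le i<n\},\qquad \|f\|_{\rm var}=\sum_{n\ge0}\operatorname{var}_nf .$$
The Hölder norm is $\|f\|_\beta=\|f\|_\infty+\sup_{n\ge 0}e^{\beta n}\operatorname{var}_nf$.

Throughout, φ has *summable variations*, meaning $\sum_{n\ge2}\operatorname{var}_n\phi<\infty$, and finite Gurevich pressure $P(\phi)$. It is *weakly Hölder* if $\operatorname{var}_n\phi$ decays exponentially. Let $\mathcal M$ be the set of invariant probability measures μ with finite entropy and $\phi\in L^1(\mu)$. The *pressure defect* of $\mu\in\mathcal M$ is
$$\Delta(\mu)=P(\phi)-h_\mu(T)-\mu(\phi)\ge0 .$$
For other invariant measures the defect is infinite or undefined.

For a state $a$, let $Z_n(\phi)=\sum_{T^nx=x,\ x_0=a}e^{S_n\phi(x)}$. Let $Z_n^*(\phi)$ be the part of this sum with $x_1,\dots,x_{n-1}\ne a$. On a mixing shift, φ is *strongly positively recurrent* (SPR) if
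$$\limsup\tfrac1n\log Z_n^*(\phi)<P(\phi)$$
for some state, or equivalently for every state [RS, Lemma 2.1]. On a shift of period $d$, this is required of $S_d\phi$ on a mixing component of $T^d$.

Ornstein's distance $\bar d(\mu,\nu)$ is the infimum of the probability of $\{x_0\ne y_0\}$ over invariant joinings of μ and ν. Let $\mathrm{Lip}_n$ be the set of functions on $\mathcal A^n$ that change by at most 1 when one coordinate is changed. We regard them as functions of $x_0,\dots,x_{n-1}$.

### Previous results

Rühr and Sarig [RS] extended work of Einsiedler, Polo and Kadyrov [K]. They assume that Σ has finite entropy and that φ is weakly Hölder, bounded above and SPR. For its equilibrium measure $m$ they prove
$$|\mu(\psi)-m(\psi)|\le C\|\psi\|_\beta\sqrt{\Delta(\mu)},\tag{1}$$
and they show that SPR is necessary. If $\|\psi\|_\beta\le1$ and $\sigma^2$ is the asymptotic variance of ψ, they also prove, for small ε,
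$$|\mu(\psi)-m(\psi)|\le e^{\varepsilon}\sigma\sqrt{2\Delta(\mu)}\quad\text{when }\Delta(\mu)\le c\,\varepsilon^2\sigma^6.\tag{2}$$
Inequality (1) has since been transferred to SPR diffeomorphisms [BCS, LY]. For other systems see [ITT, P, HKMM].

The stronger inequality $\bar d(\mu,m)\le C\sqrt{\Delta(\mu)}$ has been proved in the following cases.

- Chazottes, Moles and Ugalde [CMU] treat finite alphabets, under rate assumptions on φ that are stronger than summable variations.
- Climenhaga and Kumari [CK] treat the measure of maximal entropy of a mixing shift of finite type, following Marton [Mar].
- Maxmud [Max] treats Hölder potentials on mixing shifts with big images and preimages. On infinite alphabets this class is disjoint from that of [RS].

See Austin [A] for related linear inequalities. Such bounds are dual to Gaussian concentration [BG]. That property is known for geometrically ergodic Markov chains [DG], which covers (4) below for Markovian φ, and for Young towers with exponential tails [CG]. It is also known for chains whose *transition kernel* has summable variations [CGT]. These results do not cover general potentials with summable variations. There need be no exponential mixing, and normalizing φ only gives the bound $O(\sum_{k\ge n}\operatorname{var}_k\phi)$ for the $n$-th variation of the kernel.

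### New results

**Theorem 1.** *The following are equivalent.*

*(i) φ is SPR.*

*(ii) There are an invariant probability measure $m$ and a constant $C$ such that*
$$\bar d(\mu,m)\le C\sqrt{\Delta(\mu)}\qquad\text{for all }\mu\in\mathcal M.\tag{3}$$

*If they hold and Σ is mixing, then there is $C'$ such that*
$$m\big(e^{\lambda(F-m(F))}\big)\le e^{C'\lambda^2n}\qquad(n\ge1,\ F\in\mathrm{Lip}_n,\ \lambda\in\mathbb R).\tag{4}$$

Since $\inf\Delta=0$, the measure $m$ is unique. It is the equilibrium measure whenever one exists. Since $|\psi(x)-\psi(y)|\le\sum_n\operatorname{var}_n\psi\cdot1_{x_n\ne y_n}$, inequality (3) implies (1) with $\|\psi\|_{\rm var}$ in place of $\|\psi\|_\beta$.

By the entropy inequality, (4) also gives a finite-volume bound in terms of relative entropy. For every probability measure ν on $\mathcal A^n$ and every $F\in\mathrm{Lip}_n$,
$$|\nu(F)-m(F)|\le2\sqrt{C'n\,H(\nu\,|\,m_{[0,n)})}.$$
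Here and below, $m_I$ is the marginal of $m$ on the coordinates in $I$. To my knowledge, (3) and (4) are new under summable variations even on the full 2-shift. That hypothesis cannot be relaxed to $\operatorname{var}_n\phi=O(1/n)$, which permits two equilibrium measures [H].

**Theorem 2.** *Let φ be SPR and $\|\psi\|_{\rm var}<\infty$. Then $\sigma^2=\lim\frac1n\operatorname{Var}_m(S_n\psi)$ exists, and*
$$P(\phi+t\psi)=P(\phi)+t\,m(\psi)+\tfrac12\sigma^2t^2+o(t^2)\qquad(t\to0),\tag{5}$$
$$\limsup_{\delta\downarrow0}\ \delta^{-1/2}\sup_{\Delta(\mu)\le\delta}|\mu(\psi)-m(\psi)|=\sqrt2\,\sigma.\tag{6}$$

**Theorem 3.** *Let φ be SPR and weakly Hölder, and let $\beta>0$. There is $C$ such that, whenever $\|\psi\|_\beta\le1$, $\mu\in\mathcal M$ and $\Delta=\Delta(\mu)>0$,*
$$|\mu(\psi)-m(\psi)|\le\sigma\sqrt{2\Delta}+C\Delta\log\Big(2+\frac1{\sigma+\sqrt\Delta}\Big).\tag{7}$$
*In particular, there is $c=c(\phi,\beta)>0$ such that, if $\sigma>0$,*
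$$|\mu(\psi)-m(\psi)|\le(1+\varepsilon)\,\sigma\sqrt{2\Delta}\quad\text{when }\Delta\le\frac{c\,\varepsilon^2\sigma^2}{\log^2(2+1/\sigma)}.\tag{8}$$
*The order of the logarithm in (7) and of the range in (8) cannot be improved, even for $\phi=0$ on one fixed SPR shift of finite entropy.*

Thus (8) replaces the range $\sigma^6$ in (2) by the optimal one.

### Method

We represent $m$ by a concatenation of independent words, using a Fortuin–Kasteleyn-type bond expansion. Regeneration for one-dimensional Gibbs measures goes back to Lalley [L] and Berbee [B]. In our generality the word lengths are only known to have a first moment, whereas the usual martingale proof of concentration needs far more.

The main new step is a bootstrap. If $K$ is the best concentration constant up to a given scale, then revealing a word of length $L$ changes a conditional expectation by about $\min(L,K\sqrt L)$. A first moment then gives $K\le o(K)$, so $K$ is bounded. The passage from pressure bounds to bounds on measures follows [RS].

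## 2. Standard facts and a reduction

**(F1) Variational principle** ([S1, IJT]; see [RS, §2.4]). If $\|\psi\|_{\rm var}<\infty$, then
$$p_\psi(t):=P(\phi+t\psi)-P(\phi)=\sup_{\mu\in\mathcal M}\big(t\mu(\psi)-\Delta(\mu)\big).$$

**(F2) Positive recurrence** ([S2, S3]; see [RS, §§2.5–2.6]). If Σ is mixing and φ is SPR, then $e^{-nP(\phi)}Z_n(\phi)$ is bounded, and it is bounded away from zero for large $n$.

**(F3) Duality** ([GNS] and the Kantorovich–Rubinstein theorem). For invariant μ and ν,
$$\bar d(\mu,\nu)=\sup_n\sup_{F\in\mathrm{Lip}_n}\tfrac1n|\mu(F)-\nu(F)|.$$

**(F4) Sub-Gaussian variables** (see [V, §2.5]). Define the norm $\|Z\|_{sg}=\inf\{s>0:\mathbb Ee^{Z^2/s^2}\le2\}$.

- We have $\|Z\|_p\le C_p\|Z\|_{sg}$ and $\mathbb Ee^{|Z|}\le2e^{\|Z\|_{sg}^2}$.
- If $\mathbb EZ=0$, then $\mathbb Ee^Z\le e^{C\|Z\|_{sg}^2}$.
- If $\mathbb Ee^{\lambda Z}\le Ae^{\lambda^2s^2}$ for all real λ, then $\|Z\|_{sg}\le C(A)s$.
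- Passing to a probability measure with density at most $A$ multiplies the norm by at most $C(A)$.

**Proof of (ii)⇒(i) in Theorem 1.** Suppose Σ is mixing, and choose $a$ with $m[a]>0$. By (3), $\mu[a]\ge m[a]-C\sqrt{\Delta(\mu)}$. So for small $t>0$, (F1) gives
$$P(\phi-t1_{[a]})-P(\phi)\le-t\,m[a]+C^2t^2/4<0.$$
Since $Z_n^*(\phi)\le e^tZ_n(\phi-t1_{[a]})$, φ is SPR. In period $d$, use a cylinder of length $d$ in place of $[a]$. ∎

**Reduction to the mixing case.** Suppose the period is $d$. Code a mixing component of $T^d$ by blocks of length $d$. Let $m'$ be the measure constructed below for $S_d\phi$, and put $m=\frac1d\sum_{i<d}m'\circ T^{-i}$.

The pressure function, mean and asymptotic variance of $S_d\psi$ in the block system are $d$ times those of ψ. Recoding increases the variation norms, Hölder norms and Hamming Lipschitz constants by bounded factors. Hence the pressure estimates (5), (18) and (23) pass to the original system. Inequalities (3), (6) and (7) follow from these estimates by (F1).

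From now on Σ is mixing, φ is SPR, $P(\phi)=0$, and a state $a$ is fixed. Choose $\kappa\in(0,1]$ with $Z_n^*(\phi)\le Ce^{-\kappa n}$, and put $\kappa_0=\kappa/4$. Positive constants $C,c$, and those implicit in $\asymp$, depend only on $(\Sigma,\phi,a)$ unless stated otherwise. A *visit* is a time $i$ with $x_i=a$.

## 3. Regeneration

Let $\phi^{(k)}(x)=\inf\{\phi(y):y_j=x_j\text{ for }0\le j\le2^k\}$. For $k\ge1$,
$$0\le\phi^{(k)}-\phi^{(k-1)}\le v_k:=\operatorname{var}_{2^{k-1}+1}\phi .$$
By Cauchy condensation, $B:=\sum_{k\ge1}2^kv_k<\infty$.

A *bond* is an integer interval $\mathfrak b=[i,i+2^k]$ with $i\ge0$ and $k\ge1$. It *covers* its interior points. Put $f_{\mathfrak b}=(\phi^{(k)}-\phi^{(k-1)})\circ T^i$. This function depends only on the coordinates in $\mathfrak b$.

A *loop* of length $|w|=n\ge0$ is an admissible word $w_0\dots w_n$ with $w_0=w_n=a$. Loops are concatenated by identifying endpoints. Define
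$$z(w)=\exp\Big(\sum_{i<n}\phi^{(0)}(w_iw_{i+1})+\sum_{\mathfrak b\subset[0,n]}f_{\mathfrak b}(w)\Big).$$
The bonds covering any given point contribute at most $B$. Therefore
$$z(w)\le e^{S_n\phi}\le e^Bz(w)\ \text{ on }[w],\qquad z(v)z(w)\le z(vw)\le e^Bz(v)z(w).\tag{9}$$

A *decorated loop* is a loop $w$ together with a set ω of bonds contained in $[0,|w|]$. Its weight is
$$\exp\Big(\sum_{i<|w|}\phi^{(0)}(w_iw_{i+1})\Big)\prod_{\mathfrak b\in\omega}\big(e^{f_{\mathfrak b}(w)}-1\big).$$
Summing over ω gives $z(w)$.

A *cut* is a visit not covered by any bond of ω. A decorated loop of positive length is *irreducible* if its only cuts are its endpoints. Every decorated loop factors uniquely into irreducible ones, and the weights multiply.

Let $q_n$ be the total weight of irreducible decorated loops of length $n$, and let $u_n=\sum_{|w|=n}z(w)$. Then
$$\sum u_ns^n=\Big(1-\sum q_ns^n\Big)^{-1}.$$
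By (9) and (F2), $u_n\le C$ for all $n$, and $u_n\ge c$ for $n\ge n_0$, where $n_0\ge1$. Letting $s\uparrow1$ gives
$$\sum q_n=1,\qquad\ell:=\sum nq_n<\infty.$$
The law $(q_n)$ is aperiodic, so $u_n\to1/\ell$ by the renewal theorem.

Let $W_1,W_2,\dots$ be independent irreducible decorated loops, distributed according to their weights. Denote their lengths by $L_j$, and put $L=L_1$ and $\tau_k=L_1+\dots+L_k$. Their concatenation is a point $X\in\Sigma$ with a set of bonds, whose cuts are exactly the $\tau_k$, $k\ge0$. Let $Q$ be the law of $X$, and let $Q_n=Q\circ T^{-n}$.

**Lemma 4.**

*(a) For every loop $w$, $\mathbb P(X\in[w],\ |w|\text{ is a cut})=z(w)$ and $Q[w]\asymp z(w)$.*

*(b) Given $X$, the bonds are present independently, with probabilities $1-e^{-f_{\mathfrak b}(X)}$.*

*(c) $Q_n$ converges in total variation to an invariant probability measure $m$. Moreover, $\|Q_n-Q_{n+1}\|\le C/(n+1)$, and $|Q_j(F)-Q(F)|\le Cj$ for all $F\in\bigcup_n\mathrm{Lip}_n$.*

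*Proof.* The first identity follows from unique factorization.

Let $E$ be an event determined by the symbols and bonds in $[0,n]$, and let τ be the first cut at or after $n$. With $u_j=0$ for $j<0$, dominated convergence gives
$$\mathbb P(E\mid N\text{ is a cut})=\mathbb E[1_Eu_{N-\tau}]/u_N\longrightarrow\mathbb P(E).$$
Given that $N$ is a cut, decorated loops of length $N$ have probability proportional to their weight. Under this law, $[w]$ has probability $\sum_{|v|=N-|w|}z(wv)/u_N$, and the bonds in $[0,N]$ have the conditional law stated in (b). Letting $N\to\infty$ and using (9) proves (a) and (b).

For (c), take an independent copy $X'$. Let $\tau^*$ be the first $t\ge0$ such that $t$ is a cut of $X$ and $t+1$ is a cut of $X'$. The time until the next cut is an irreducible, aperiodic, positive recurrent Markov chain. So is the product of two copies of it, and hence $\mathbb E\tau^*<\infty$.

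Using the same words after these two cuts, we couple $Q$ and $Q_1$ so that the sequences agree from time $\tau^*$ on. Thus $\sum_n\|Q_n-Q_{n+1}\|<\infty$, which gives the invariant limit $m$. The summands are nonincreasing, so they are $O(1/(n+1))$. The coupling also gives $|Q_1(F)-Q(F)|\le\mathbb E\tau^*$. Apply this to $F\circ T^i$ for $i<j$ and sum. ∎

We record three consequences. First, consecutive visits at times $i<j$ have $Q$-probability at most $Cu_iZ^*_{j-i}(\phi)$. Summing, and then passing to the limit for $m$, gives
$$Q(\text{no visit in }[n,n+r))\le Ce^{-\kappa r},\qquad m(\text{no visit in }[n,n+r))\le Ce^{-\kappa r}.\tag{10}$$

Extend $m$ to a stationary two-sided process. By (10), there are almost surely infinitely many visits in both directions. Also $m[w]=\lim_n\sum_{|v|=n}Q[vw]\asymp z(w)$. Up to null sets, every cylinder is a disjoint union of shifted loop cylinders. So (9) gives, as inequalities between measures,
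$$Q(T^{-|w|}\,\cdot\mid[w])\asymp Q\asymp m|_{[a]},\qquad Q_n\le Cm.\tag{11}$$

Finally, let $w$ be a loop of length $j-i\ge0$. Let $E^-\subset\{x_i=a\}$ depend on the coordinates $\le i$, and let $E^+\subset\{x_j=a\}$ depend on the coordinates $\ge j$. For the same reason,
$$m\big(E^-\cap\{x_i\dots x_j=w\}\cap E^+\big)\le C\,m(E^-)\,z(w)\,m(E^+).\tag{12}$$

**Lemma 5 (decoupling).** *There is $C_0\ge1$ with the following property. Let $I_1,\dots,I_k$ be consecutive finite intervals, and let $H$ be $\kappa_0$-Lipschitz for the Hamming distance on $\mathcal A^{I_1\cup\dots\cup I_k}$. Then*
$$\int e^H\,dm\le C_0^{\,k-1}\int e^H\,d(m_{I_1}\otimes\dots\otimes m_{I_k}).$$

*Proof.* By induction and stationarity, we may assume that $k=2$ and that $I_2$ starts at 0. Let $E_{r,s}$ be the event that the last visit before 0 is $-r$ and the next visit is $s\ge0$. Let $H_{r,s}$ be the infimum of $H$ over the coordinates in $(-r,s)$. Then $H_{r,s}\le H\le H_{r,s}+\kappa_0(r+s)$. By (12),
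$$\int_{E_{r,s}}e^H\,dm\le Ce^{\kappa_0(r+s)}Z^*_{r+s}(\phi)\int e^{H_{r,s}}\,d(m_{I_1}\otimes m_{I_2}).$$
Bound $H_{r,s}$ by $H$ and sum over $r$ and $s$. ∎

The next lemma strengthens $\mathbb EL<\infty$. It limits how much a long first word can bias $X$.

**Lemma 6.** *The nonincreasing sequence $\pi_n=\|\mathbb P(L>n\mid X)\|_{2}$ is summable. If φ is weakly Hölder, then $L$ has an exponential moment.*

*Proof.* We first find $\gamma>0$ such that, for every loop $w$ and every finite set $U\subset(|w|,\infty)$,
$$Q(\text{no visit in }U\mid[w])\le e^{-\gamma(|U|-n_0)}.\tag{13}$$
We use induction on $|U|$. The case $|U|\le n_0$ is trivial. Otherwise let $i$ be the $n_0$-th element of $U$, and let $i+R$ be the first visit at or after $i$.

Condition on $[w]$. By (10) and (11), the event $R=0$ has probability at least $cu_{i-|w|}\ge c'$, and the event $R\ge r$ has probability at most $Ce^{-\kappa r}$. So for a small γ, independent of $w$ and $U$,
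$$\mathbb E\big[e^{\gamma(n_0+R)}1_{R\ge1}\mid X\in[w]\big]\le1.$$
If there is no visit in $U$, then $R\ge1$. The set $U\cap(i+R,\infty)$ has at least $|U|-n_0-R$ elements, and fewer than $|U|$. Conditioning on the loop $X_0\dots X_{i+R}$ and applying the induction hypothesis proves (13).

Now, independently of $X$, select the bonds $[i,i+2^k]$ independently with probabilities $1-e^{-v_k}$. Write $\mathbb P^*$ for this law, and $\mathcal U$ for the set of uncovered nonnegative integers. If $n\in\mathcal U$, then every selected bond starting before $n$ ends by $n$. So $\mathcal U$ is a renewal set, with renewal sequence
$$u_n^*=\exp\Big(-\sum_kv_k\min(n,2^k-1)\Big)\ge e^{-B}.$$
Its gaps therefore have a finite mean $\ell^*$.

Put $N_n=|\mathcal U\cap[1,n]|$. By Lemma 4(b), given $X$, the selected bonds stochastically dominate the actual bonds. Hence
$$\mathbb P(L>n\mid X)\le\mathbb P^*\big(X\text{ has no visit in }\mathcal U\cap[1,n]\big).$$
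Minkowski's inequality and (13) give $\pi_n\le C\,\mathbb E^*e^{-\gamma N_n/2}$. Summing gap by gap,
$$\sum_n\pi_n\le C\ell^*\sum_{j\ge0}e^{-\gamma j/2}<\infty.$$

If φ is weakly Hölder, then $u_n^*$ converges geometrically to a positive limit. By Kendall's renewal theorem [MT, Theorem 15.1.1], this implies that the gaps have an exponential moment. By Chernoff's bound, $\mathbb P^*(N_n<n/(2\ell^*))$ decays exponentially. Hence so does $\pi_n\ge\mathbb P(L>n)$. ∎

## 4. Gaussian concentration

With norms taken under $m$, define
$$K_N=\max_{n\le N}\ \sup_{F\in\mathrm{Lip}_n}\frac{\|F-m(F)\|_{sg}}{\sqrt n}.$$
This is finite because $|F-m(F)|\le n$. By (F4), inequality (4) follows once we show $\sup_NK_N<\infty$.

For $F\in\mathrm{Lip}_n$, let $F^r(x)=F(a\dots a\,x)$, with $r$ copies of $a$. Then $F^r\in\mathrm{Lip}_n$, and by Lemma 4(c),
$$|F-F^r\circ T^r|\le r,\qquad|Q(F^r)-Q(F)|\le Cr.\tag{14}$$

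**Lemma 7.** *There are $\rho_0,C_1>0$, independent of $N$, with the following property. If $0<\rho\le\rho_0$ and*
$$Q\big(e^{\rho(F-Q(F))/\sqrt n}\big)\le e\qquad(n\le N,\ F\in\mathrm{Lip}_n),\tag{15}$$
*then $K_N\le C_1/\rho$.*

*Proof.* Let $n\le N$ and $F\in\mathrm{Lip}_n$. First take $|\lambda|\le\rho/\sqrt n$. Rescaling $F$ in (15) gives $Q(e^{\lambda(F-Q(F))})\le e$, and likewise for each $F^r$.

Restrict $m$ to the event that the first visit in $[0,\infty)$ is $r$, and push it forward by $T^r$. By (10)–(12), the result is at most $Ce^{-\kappa r}Q$. So for small $\rho_0\le\kappa_0$, (14) gives
$$m\big(e^{\lambda(F-Q(F))}\big)\le C\sum_re^{-\kappa r+C\rho r}\le C.$$
Jensen's inequality for $\pm\lambda$ bounds $|\lambda(m(F)-Q(F))|$ by a constant. Thus, for some $C_2\ge1$,
$$m\big(e^{\lambda(F-m(F))}\big)\le C_2\qquad(n\le N,\ F\in\mathrm{Lip}_n,\ |\lambda|\le\rho/\sqrt n).\tag{16}$$

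Next take any $0<|\lambda|\le\rho$. Divide $[0,n)$ into $k\le1+2n\lambda^2/\rho^2$ intervals of length at most $\rho^2/\lambda^2$. Let $\bar F$ be the mean of $F$ under the product of the corresponding marginals. Apply Lemma 5, and then integrate one block at a time using (16). This gives
$$m\big(e^{\pm\lambda(F-\bar F)}\big)\le(C_0C_2)^k.$$
Recentering by Jensen's inequality again,
$$m\big(e^{\lambda(F-m(F))}\big)\le(C_0C_2)^{2k}\le Ce^{Cn\lambda^2/\rho^2}.$$
For $|\lambda|>\rho$ the final bound is trivial, since $|\lambda|n\le n\lambda^2/\rho^2$. Now apply (F4). ∎

**Proposition 8.** $\sup_NK_N<\infty$.

*Proof.* Put $K=K_N$ and $\rho=2C_1/K$. We show that (15) holds whenever $K$ exceeds a threshold independent of $N$. Lemma 7 would then give $K\le K/2$, so $K$ cannot exceed that threshold.

Assume $K\ge1$ and $\rho\le\rho_0$. Fix $n\le N$ and $F\in\mathrm{Lip}_n$, and put
$$\lambda=\rho/\sqrt n,\qquad G=\mathbb E[F(X)\mid W_1]-Q(F).$$
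Given $W_1$, the point $T^LX$ has law $Q$. So (14) gives $|G|\le CL$. We need a better bound when $L$ is large.

*Step 1: a dyadic decomposition.* Let $I_0=\{0\}$, $I_j=[2^{j-1},2^j)\cap[0,n)$ for $j\ge1$, and $n_j=\min(2^j,n)$. Put $F_{-1}=F$. Obtain $F_j$ from $F_{j-1}$ by integrating the coordinates in $I_j$ against $m_{I_j}$, and let $D_j=F_{j-1}-F_j$.

Then $F-\sum_jD_j$ is constant, and $D_j=0$ when $I_j$ is empty. Each $D_j$ is 2-Lipschitz, is bounded by $n_j$, and does not depend on the coordinates to the left of $I_j$. When the coordinates to the right of $I_j$ are fixed, it is a centered 1-Lipschitz function on $\mathcal A^{I_j}$.

Lemma 5 and the definition of $K$ therefore give
$$m(e^{sD_j})\le C_0e^{Cs^2K^2n_j}$$
for $|s|\le\kappa_0/2$. For larger $|s|$ this follows from $|D_j|\le n_j$. By (F4) and (11), under both $m$ and $Q$,
$$\|D_j\|_{sg}\le CK\sqrt{n_j}.$$

*Step 2: distant blocks.* Fix $J\ge1$ and work on the event $E_J=\{2^{J-1}<L\le2^J\}$. For $j\ge J+2$, put $t=2^{j-1}\ge2L$ and write $D_j=D_j'\circ T^t$. Then
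$$\mathbb E[D_j(X)\mid W_1]-Q(D_j)=(Q_{t-L}-Q_t)(D_j').$$
By (11), the density of $Q_{t-L}-Q_t$ with respect to $m$ is bounded by $C$. By Lemma 4(c), its $L^1$ norm is at most $C2^{J-j}$. So its $L^{4/3}$ norm is at most $C2^{3(J-j)/4}$.

By Hölder's inequality, the displayed quantity has modulus at most $CK2^{j/2}2^{3(J-j)/4}$. All these terms vanish if $2^J\ge n$. Hence their sum over $j\ge J+2$ has modulus at most $CK\sqrt{n_J}$.

The remaining part $H_J=\sum_{j\le J+1}D_j$ satisfies $\|H_J\|_{sg}\le CK\sqrt{n_J}$. Therefore, on $E_J$,
$$|G|\le\mathbb E[R_J\mid W_1],\qquad\text{where }R_J=|H_J(X)|+CK\sqrt{n_J}.$$
The variable $R_J$ is a function of $X$ alone, and $\|\lambda R_J\|_{sg}\le C\sqrt{n_J/n}\le C$.

*Step 3: one increment.* Let $\Psi(y)=e^{|y|}-1-|y|$. This function is convex and at most $y^2e^{|y|}$. By (F4), $\|\Psi(\lambda R_J)\|_2\le C2^J/n$. Apply Jensen's inequality, condition on $X$, and use Cauchy–Schwarz:
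$$\mathbb E[\Psi(\lambda G)1_{E_J}]\le\mathbb E\big[\Psi(\lambda R_J)\,\mathbb P(E_J\mid X)\big]\le\frac{C\,2^J\pi_{2^{J-1}}}n.$$
By Lemma 6, $\sum_J2^J\pi_{2^{J-1}}<\infty$. Choose $J_0$, independent of $K,N,n,F$, so that the terms with $J>J_0$ sum to at most $1/(2n)$.

On $\{L\le2^{J_0}\}$ we have $|\lambda G|\le C2^{J_0}/(K\sqrt n)$. So $\Psi(\lambda G)\le1/(2n)$ on this event, once $K$ exceeds a fixed threshold. Since $\mathbb EG=0$, we obtain
$$\mathbb Ee^{\lambda G}\le1+\mathbb E\Psi(\lambda G)\le1+1/n.$$

*Step 4: all increments.* The martingale $\mathbb E[F(X)\mid W_1,\dots,W_k]$, $0\le k\le n$, runs from $Q(F)$ to $F(X)$. Given the preceding words, each increment has the form $G$ for another function in $\mathrm{Lip}_n$. Hence
$$Q\big(e^{\lambda(F-Q(F))}\big)\le(1+1/n)^n\le e.$$
This is (15). ∎

## 5. Proof of Theorem 1

Proposition 8 gives (4), so it remains to prove (3). If $\|\psi\|_{\rm var}<\infty$, then (9) and $m[w]\asymp z(w)$ give
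$$Z_N(\phi+t\psi)=e^{O(1+|t|\|\psi\|_{\rm var})}\int_{\{x_0=x_N=a\}}e^{tS_N\psi}\,dm.\tag{17}$$
Take $F\in\mathrm{Lip}_n$ and $\psi=(F-m(F))/n$. Each coordinate occurs in at most $n$ terms of $S_N\psi$, so $S_N\psi\in\mathrm{Lip}_{N+n}$. Apply (4) in (17) and let $N\to\infty$. This gives
$$p_\psi(t)\le C't^2\qquad(t\in\mathbb R).\tag{18}$$
By (F1), $t\mu(\psi)\le\Delta(\mu)+C't^2$ for all $t$. Therefore
$$\tfrac1n|\mu(F)-m(F)|\le2\sqrt{C'\Delta(\mu)},$$
and (F3) gives (3). ∎

## 6. Proof of Theorem 2

Normalize so that $m(\psi)=0$ and $\|\psi\|_{\rm var}\le1$. Then $|\psi|\le1$. Write $p=p_\psi$.

**Moment bounds.** Let $d_n$ count disagreements in $[0,n)$. Assign each $i<n$ to the first disagreement in $[i,n)$, or to $n$ if there is none. This shows
$$|S_n\psi(x)-S_n\psi(y)|\le d_n(x,y)+1.$$
Hence $\Phi_n(y)=\inf_{x\in\Sigma}\big(S_n\psi(x)+d_n(x,y)\big)$ belongs to $\mathrm{Lip}_n$, and $|\Phi_n-S_n\psi|\le1$ on Σ.

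Put $S_n^*=\max_{j\le n}|S_j\psi|$. Under $m$, and hence under every $Q_i$,
$$\|S_n\psi\|_{sg}\le C\sqrt n,\qquad\|S_n^*\|_4\le C\sqrt n.\tag{19}$$
The first bound follows from Proposition 8. For the second, take $n=2^J$. Every initial interval is a disjoint union of dyadic intervals, at most one of each length. So
$$\|S_n^*\|_4\le C\sum_{j\le J}2^{(J-j)/4}2^{j/2}\le C2^{J/2}.$$

**Finite-volume approximation of the pressure.** We claim that
$$\big|np(t)-\log m(e^{tS_n\psi})\big|\le C\qquad(n\ge1,\ |t|\le\kappa_0).\tag{20}$$
Lemma 5, applied to $t\sum_{j<k}\Phi_n\circ T^{jn}$, gives $m(e^{tS_{kn}\psi})\le\big(C\,m(e^{tS_n\psi})\big)^k$. By (17), $np(t)\le\log m(e^{tS_n\psi})+C$.

For the other direction, write $Z_j=Z_j(\phi+t\psi)$ and $Z_0=1$. Concatenating loops gives $Z_{i+j}\ge cZ_iZ_j$, so $Z_j\le Ce^{jp(t)}$. Split according to the first visit $r$ and the last visit $n-s$ in $[0,n]$, if there is a visit. By (10) and (12),
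$$m(e^{tS_n\psi})\le Ce^{-(\kappa-|t|)n}+C\sum_{r+s\le n}e^{-(\kappa-|t|)(r+s)}Z_{n-r-s}\le Ce^{np(t)}.$$
The last step uses $|p(t)|\le|t|\le\kappa/4$. This proves (20).

**Central limit theorem.** Let Θ be the shift on $(W_1,W_2,\dots)$, and let $Y=S_L\psi(X)$. Then $S_{\tau_k}\psi(X)=\sum_{j<k}Y\circ\Theta^j$.

For $k=\lfloor n/\ell\rfloor$ we have $\tau_k/n\to1$ almost surely. Apply the maximal bound in (19) to the interval $[n-\varepsilon n,n+\varepsilon n]$ and let $\varepsilon\to0$. This gives
$$\big(S_{\tau_k}\psi(X)-S_n\psi(X)\big)/\sqrt n\to0\quad\text{in probability}.\tag{21}$$
Together with (19) and the ergodic theorem, this implies $\mathbb EY=0$. By (19) and Lemma 6,
$$\mathbb EY^2\le1+\sum_{J\ge1}\mathbb E\big[S^*_{2^J}(X)^2\,\mathbb P(L>2^{J-1}\mid X)\big]\le1+C\sum_J2^J\pi_{2^{J-1}}<\infty.$$

Suppose first that ψ depends on finitely many coordinates. Then $Y$ depends on finitely many $W_j$. The central limit theorem for stationary finitely dependent $L^2$ sequences, with (21), shows that $S_n\psi/\sqrt n$ has a centered, possibly degenerate, Gaussian limit under $Q$. Convergence in law under $Q$ is equivalent to convergence under $m$, because $|S_n\psi\circ T^j-S_n\psi|\le2j$ and $Q_j\to m$ in total variation.

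For general ψ, let $\psi_r(x)$ be the infimum of ψ on $[x_0\dots x_{r-1}]$. Then
$$\|\psi-\psi_r\|_{\rm var}\le r\operatorname{var}_r\psi+\sum_{j\ge r}\operatorname{var}_j\psi\to0.$$
By (19), the centered normalized sums of $\psi_r$ approximate those of ψ in $L^2$, uniformly in $n$. Thus, for some $0\le\sigma\le C$,
$$S_n\psi/\sqrt n\Rightarrow N(0,\sigma^2)\quad\text{under }m\text{ and under }Q.\tag{22}$$
By (19), the variances converge to $\sigma^2$, and the Laplace transforms converge locally uniformly.

**Conclusion.** Fix $s>0$. Take $n=\lfloor s^2/t^2\rfloor$ in (20) and let $t\to0$. We obtain
$$\limsup_{t\to0}\big|p(t)/t^2-\sigma^2/2\big|\le C/s^2.$$
Letting $s\to\infty$ proves (5).

If $\Delta(\mu)\le\delta$, then (F1) with $t=\pm s\sqrt\delta$ gives
$$|\mu(\psi)|\le\big(1/s+s\sigma^2/2+o(1)\big)\sqrt\delta.$$
Optimizing in $s$ proves "≤" in (6). Conversely, suppose the left side of (6) is less than $A$. Since $|\psi|\le1$, (F1) gives
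$$p(t)\le\sup_{\delta\ge0}\,(tA\sqrt\delta-\delta)=A^2t^2/4$$
for small $t>0$. By (5), $A\ge\sqrt2\sigma$. ∎

## 7. Proof of Theorem 3

Constants may now depend on β. Center ψ, so that $m(\psi)=0$ and $\|\psi\|_\beta\le2$. Then $\sigma\le C$. Put $\theta=e^{-\beta}$.

Fix $s>0$ with $\sigma\le s\le\sigma+1$. By Lemma 6, there are a constant $\gamma_0>0$ and an integer $b\asymp\log(2+1/s)$ such that
$$b\theta^{2b}\le Cs^2,\qquad\mathbb E[L^3e^{\gamma_0L}1_{L>b}]\le Cs^2.$$
We shall prove
$$p_\psi(t)\le\tfrac12s^2t^2(1+Cbt)\qquad(0<t\le c/b).\tag{23}$$

### Martingale decomposition

We use Gordin's method on the independent sequence $(W_j)$. For a function $f$ of this sequence, let $\operatorname{osc}_if$ be its largest oscillation when $W_1,\dots,W_i$ are fixed. Define
$$\mathcal Lf(W_1,W_2,\dots)=\int f(w,W_1,W_2,\dots)\,d\mathbb P(w).$$

We have $|Y|\le2L$, $\mathbb EY=0$, and $\operatorname{osc}_iY\le C\theta^i$ for $i\ge1$. Also $\operatorname{osc}_i\mathcal Lf\le\operatorname{osc}_{i+1}f$. So $g=\sum_{j\ge1}\mathcal L^jY$ satisfies $|g|\le C$ and $\operatorname{osc}_ig\le C\theta^i$. Put
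$$D=Y+g-g\circ\Theta,\qquad V=\mathcal L(D^2).$$
Then $\mathcal LD=0$, $|D|\le CL$, $0\le V\le C$ and $\operatorname{osc}_iV\le C\theta^i$.

The variables $D\circ\Theta^j$ are stationary ergodic reverse martingale differences in $L^2$. Comparing their central limit theorem with (21) and (22) gives
$$\mathbb EV=\mathbb ED^2=\ell\sigma^2.$$

Define
$$\Pi(f)=\limsup_k\frac1k\log\mathbb E\exp\sum_{j<k}f\circ\Theta^j.$$
This functional is convex by Hölder's inequality, and it is unchanged by adding $g-g\circ\Theta$ with $g$ bounded. By Lemma 4(a),
$$\sum_{k\ge1}\mathbb E\,e^{tS_{\tau_k}\psi(X)-\xi\tau_k}\ge c\sum_{n\ge1}e^{-\xi n}Z_n(\phi+t\psi)\qquad(|t|\le1).$$
Consequently
$$\Pi(tD-\xi L)<0\quad\Longrightarrow\quad p_\psi(t)\le\xi.\tag{24}$$

### Three estimates

**(a)** Let $0<u\le c/b$. Use $e^y\le1+y+y^2/2+|y|^3e^{|y|}$, and split the last term according to whether $L\le b$. This gives
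$$\mathcal L(e^{uD})\le1+\alpha(u)V+Cs^2u^3,\qquad\text{where }\alpha(u)=\tfrac12u^2(1+Cbu).$$
Integrating $W_1,W_2,\dots$ in that order, we obtain
$$\Pi\big(uD-\alpha(u)V\circ\Theta\big)\le Cs^2u^3.$$

**(b)** For $0<u\le1/b$, we claim that
$$\Pi\big(u(V-\mathbb EV)\big)\le Cbs^2u^2.$$
Write $V=V'+V''$, where $V'=\mathbb E[V\mid W_1,\dots,W_b]$. Then $0\le V'\le C$, so $\operatorname{Var}V'\le C\,\mathbb EV\le Cs^2$. The variables $V'\circ\Theta^j$ are independent within each residue class of $j$ modulo $b$. Hölder's inequality over these classes gives
$$\Pi\big(2u(V'-\mathbb EV)\big)\le b^{-1}\log\mathbb Ee^{2bu(V'-\mathbb EV)}\le Cbs^2u^2.$$

The function $V''$ is centered, and $\operatorname{osc}_iV''\le C\theta^{\max(i,b)}$. So changing one $W_i$ changes $\sum_{j<k}V''\circ\Theta^j$ by at most $Cb\theta^b$, and by at most $C\theta^{i-k}$ if $i>k$. The Azuma–Hoeffding inequality gives
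$$\Pi(2uV'')\le Cu^2b^2\theta^{2b}\le Cbs^2u^2.$$
The claim follows by convexity.

**(c)** For $u\ge0$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
$$\Pi\big(-u(L-\ell)\big)\le\tfrac12u^2\,\mathbb EL^2.$$

### Proof of (23) and (7)

Let $\eta=bt$ be small. Put $u=t/(1-2\eta)$ and $\zeta=(1-2\eta)\alpha(u)$. Then $\zeta\le\frac12t^2(1+Cbt)\le t^2$, and so $\zeta/\eta\le1/b$. For $0<\xi\le s^2t^2$, write
$$\begin{aligned}tD-\xi L={}&(1-2\eta)\big[uD-\alpha(u)V\circ\Theta\big]+\eta\Big[\frac\zeta\eta(V\circ\Theta-\mathbb EV)\Big]\\&+\eta\Big[-\frac\xi\eta(L-\ell)\Big]+\ell(\zeta\sigma^2-\xi).\end{aligned}$$
By convexity and (a)–(c),
$$\Pi(tD-\xi L)\le Cs^2t^3+\frac{Cbs^2\zeta^2}\eta+\frac{C\xi^2}\eta+\ell(\zeta s^2-\xi)\le Cs^2t^3+\ell(\zeta s^2-\xi).$$
This is negative for $\xi=\frac12s^2t^2(1+C_3bt)$ with $C_3$ large. That choice satisfies $\xi\le s^2t^2$ when $bt\le1/C_3$. Now (24) proves (23).

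By (F1) and (23),
$$\mu(\psi)\le\Delta/t+s^2t/2+Cbs^2t^2\qquad(0<t\le c/b).$$
Take $t=\min(\sqrt{2\Delta}/s,\ c/b)$, and repeat the argument for $-\psi$. This gives
$$|\mu(\psi)|\le s\sqrt{2\Delta}+Cb\Delta.$$
For $\Delta\le1$, the choice $s=\sigma+\sqrt\Delta$ proves (7). For $\Delta>1$, (7) is trivial. Finally, (8) is immediate from (7).

### Optimality

Take the graph with one first-return loop at $a$ of each length $j\ge1$, these loops being otherwise disjoint. Let $\phi=0$. Then $Z_j=2^{j-1}$ and $Z_j^*=1$, so the shift is SPR with entropy $\log2$. Under $m$, successive loop lengths are independent with law $q_j=2^{-j}$ and mean $\ell=2$.

Let ψ be the indicator that $x_0$ is an interior vertex of the loop of length $n$. Its Hölder norm is 2, and rescaling it only changes constants. The centered sum over one loop is $Y=(n-1)1_{L=n}-m(\psi)L$. Hence, as $n\to\infty$,
$$m(\psi)\sim n2^{-n-1},\qquad\sigma^2=\mathbb EY^2/2\sim n^22^{-n-1}.$$

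Fix $A>1$. Define a law $q'$ by setting $q'_n=Aq_n$ and multiplying the other $q_j$ by a common factor. Let μ be the stationary concatenation of independent loops with law $q'$. Put $h(A)=A\log A-A+1$. By Abramov's formula,
$$\Delta(\mu)=\frac{\sum_jq_j'\log(q_j'/q_j)}{\sum_jjq_j'}\sim h(A)\,2^{-n-1}.$$
Also $\mu(\psi)-m(\psi)\sim(A-1)\,n2^{-n-1}$. Therefore
$$\frac{\mu(\psi)-m(\psi)}{\sigma\sqrt{2\Delta(\mu)}}\ \xrightarrow[n\to\infty]{}\ \frac{A-1}{\sqrt{2h(A)}}=1+\frac{A-1}6+O\big((A-1)^2\big).$$

Take $A=1+7\varepsilon$ with ε small. For large $n$ the inequality in (8) fails, although
$$\Delta(\mu)\asymp\frac{\varepsilon^2\sigma^2}{n^2}\asymp\frac{\varepsilon^2\sigma^2}{\log^2(2+1/\sigma)}.$$
So the range in (8) is optimal up to the constant $c$.

For fixed ε, the excess $\mu(\psi)-m(\psi)-\sigma\sqrt{2\Delta}$ is of order $n\Delta$, and $n\asymp\log\big(2+1/(\sigma+\sqrt\Delta)\big)$. So the logarithm in (7) cannot be replaced by a function of smaller order. ∎

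## References

- [A] T. Austin, *Bernoullicity of unique equilibrium measures and differentiability of the pressure*, arXiv:2611.37709.
- [B] H. Berbee, *Chains with infinite connections: uniqueness and Markov representation*, Probab. Theory Related Fields 76 (1987).
- [BCS] J. Buzzi, S. Crovisier, O. Sarig, *Strong positive recurrence and exponential mixing for diffeomorphisms*, arXiv:2501.07455.
- [BG] S. Bobkov, F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999).
- [CG] J.-R. Chazottes, S. Gouëzel, *Optimal concentration inequalities for dynamical systems*, Comm. Math. Phys. 316 (2012).
- [CGT] J.-R. Chazottes, S. Gallo, D. Takahashi, *Gaussian concentration bounds for stochastic chains of unbounded memory*, Ann. Appl. Probab. 33 (2023).
- [CK] V. Climenhaga, T. Kumari, *Effective uniqueness of the measure of maximal entropy in Ornstein's $\bar d$-metric*, arXiv:2608.21703.
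- [CMU] J.-R. Chazottes, J. Moles, E. Ugalde, *Gaussian concentration bound for potentials satisfying Walters condition with subexponential continuity rates*, arXiv:1902.07146.
- [DG] J. Dedecker, S. Gouëzel, *Subgaussian concentration inequalities for geometrically ergodic Markov chains*, Electron. Commun. Probab. 20 (2015).
- [GNS] R. Gray, D. Neuhoff, P. Shields, *A generalization of Ornstein's $\bar d$ distance with applications to information theory*, Ann. Probab. 3 (1975).
- [H] F. Hofbauer, *Examples for the nonuniqueness of the equilibrium state*, Trans. Amer. Math. Soc. 228 (1977).
- [HKMM] F. Haydarov, S. Kadyrov, M. Makhmudov, K. Mamayusupov, *Effective intrinsic ergodicity for renewal-type potentials on S-gap shifts*, arXiv:2606.17031.
- [IJT] G. Iommi, T. Jordan, M. Todd, *Recurrence and transience for suspension flows*, Israel J. Math. 209 (2015).
- [ITT] G. Iommi, D. Terhesiu, M. Todd, *Hölder continuity of measures for heavy tail potentials*, arXiv:2308.14485.
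- [K] S. Kadyrov, *Effective uniqueness of Parry measure and exceptional sets in ergodic theory*, Monatsh. Math. 178 (2015).
- [L] S. Lalley, *Regenerative representation for one-dimensional Gibbs states*, Ann. Probab. 14 (1986).
- [LY] C. Luo, D. Yang, *Strong positive recurrence for potential and exponential mixing of equilibrium states of surface diffeomorphisms*, arXiv:2602.04275.
- [Mar] K. Marton, *Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration*, Ann. Probab. 24 (1996).
- [Max] M. Maxmud, *Effective intrinsic ergodicity and the transport-entropy inequality: a relation and applications*, arXiv:2610.26588.
- [MT] S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
- [P] M. Pollicott, *Effective intrinsic ergodicity for expanding interval maps*, arXiv:2606.12081.
- [RS] R. Rühr, O. Sarig, *Effective intrinsic ergodicity for countable state Markov shifts*, Israel J. Math. 251 (2022); arXiv:2112.01186.
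- [S1] O. Sarig, *Thermodynamic formalism for countable Markov shifts*, Ergodic Theory Dynam. Systems 19 (1999).
- [S2] O. Sarig, *Thermodynamic formalism for null recurrent potentials*, Israel J. Math. 121 (2001).
- [S3] O. Sarig, *Phase transitions for countable Markov shifts*, Comm. Math. Phys. 217 (2001).
- [V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
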